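\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}

\def\cD{\mathcal{D}}
\def\cY{\mathcal{Y}}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\esub{\subseteq}
\def\FL#1{\left\lfloor #1\right\rfloor}
\def\CL#1{\left\lceil #1\right\rceil}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Reconstruction from $k$-decks for $d$-regular graphs:\\
the threshold is $n-\Theta(n/d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multiset of $k$-vertex induced subgraphs of a graph is its {\it $k$-deck}.
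Spinoza and West showed that the least $k$ for which the $k$-deck determines
every $2$-regular graph with $n$ vertices is $\FL{n/2}$, when $n\ge6$.  We
treat all larger degrees.  There is an absolute constant $c>0$ such that for
$d\ge3$, every $d$-regular graph with $n$ vertices is determined by its
$k$-deck whenever $k\ge(1-c/d)n$.  This is best possible apart from the value
of $c$: for each $d\ge3$, we construct arbitrarily large pairs of nonisomorphic
connected $d$-regular graphs having the same $k$-deck with
$k=(1-1/d)n-O_d(1)$.
\end{abstract}

\section{Introduction}

The Reconstruction Conjecture of Kelly~\cite{Kelly} and Ulam~\cite{Ulam} states
that a graph with at least three vertices is determined by the multiset of its
vertex-deleted subgraphs.  We study what happens when many vertices are
deleted.  A {\it $k$-card} of $G$ is an unlabeled induced subgraph with $k$
vertices, and the multiset of these cards is the {\it $k$-deck} $\cD_k(G)$.
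An $n$-vertex graph is {\it $\ell$-reconstructible} if no other graph has its
$(n-\ell)$-deck.

\begin{conjecture}[Kelly~\cite{Kelly}]
For each $\ell$, all sufficiently large graphs are $\ell$-reconstructible.
\end{conjecture}

The $k$-deck determines all smaller decks, so the quantity of interest is
$\rho(G)$, the least $k$ such that $\cD_k(G)$ determines $G$.
N\'ydl~\cite{Nydl} showed that $\rho(G)/n$ can be arbitrarily close to $1$.
For large trees this ratio is bounded away from $1$, by a theorem of Groenland,
Johnston, Scott, and Tan~\cite{GJST}.  Spinoza and West~\cite{SW} computed
$\rho(G)$ for all graphs with maximum degree $2$.  Their lower bounds come from
the following theorem.

\begin{theorem}[Spinoza and West~\cite{SW}]\label{sw}
Two graphs with maximum degree $2$ and equal numbers of vertices and of edges
have the same $k$-deck, provided that all their cycles have more than $k$
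vertices and all their path components have at least $k-1$ vertices.
\end{theorem}

For $n\ge6$, their results show that the maximum of $\rho(G)$ over $2$-regular
$n$-vertex graphs is $\FL{n/2}$.  Much less has been published about larger
degrees.  Regular graphs are easily seen to be $1$-reconstructible, and Mohar
asked whether they are $2$-reconstructible.  Kostochka, Nahvi, West, and
Zirlin~\cite{KNWZ} proved this for $3$-regular graphs, and West and
Zhu~\cite{WZ} proved it for strongly regular graphs with at least six vertices.
Kostochka and West~\cite{KW} showed that $d$-regular graphs with connectivity
$1$ are $(d+1)$-reconstructible.  They also noted that no nontrivial limit was
known on the number of vertices that can be deleted from a $3$-regular graph.

We determine this limit for every degree, up to an absolute constant factor.
Our first result is an analogue of Theorem~\ref{sw}.

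\begin{theorem}\label{lower}
For $d\ge3$, there is a constant $b_d$ such that for every sufficiently large
even $q$, two nonisomorphic connected $d$-regular graphs with $dq+b_d$ vertices
have the same $k$-deck for all $k<(d-1)q$.
\end{theorem}

Our main result is the matching upper bound.  It makes no assumption on how
$d$ compares with $n$.

\begin{theorem}\label{main}
There is a constant $c>0$ such that for all $d\ge3$, every $d$-regular graph
with $n$ vertices is $\ell$-reconstructible whenever $\ell\le cn/d$.
\end{theorem}

To pass between connected and disconnected graphs, we use a known lemma.
Here $+$ denotes disjoint union.

\begin{lemma}[Spinoza and West~\cite{SW}]\label{cancel}
For any graphs $G$, $H$, and $R$, the equalities $\cD_k(G)=\cD_k(H)$ and
$\cD_k(G+R)=\cD_k(H+R)$ are equivalent when $k\le|V(G)|=|V(H)|$.
\end{lemma}

\begin{corollary}
Fix $d\ge3$.  For $n>d$ with $dn$ even, let $\rho_d(n)$ be the maximum of
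$\rho(G)$ over $d$-regular $n$-vertex graphs.  Then
$$(1-1/d)n-O_d(1)\le\rho_d(n)\le\CL{(1-c/d)n}.$$
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{main}.  For the lower bound we may assume that
$n$ is large.  Choose an even $q$ with $d<n-dq-b_d\le3d$, and add the same
$d$-regular graph on $n-dq-b_d$ vertices to both graphs in
Theorem~\ref{lower}.  By Lemma~\ref{cancel}, $\rho_d(n)\ge(d-1)q$.
\end{proof}

Thus $3$-regular graphs may need cards with about $2n/3$ vertices, and
N\'ydl's theorem already holds within the class of regular graphs.  The value
of $c$ given by our proof is very small, and we have not determined the
best constant.  The lower bound is the correct one when $d=2$, which suggests
the following.

\begin{question}
Is $\rho_d(n)=(1-1/d+o(1))n$ for every fixed $d\ge3$?
\end{question}

Section~\ref{sec:lower} proves Theorem~\ref{lower}.  For Theorem~\ref{main},
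suppose that two $d$-regular graphs have the same $(n-\ell)$-deck.  In
Section~\ref{sec:count} we show that suitable cards with $m$ missing vertices,
where $m$ is linear in $n$, then have roughly $(n/\ell)^m$ times as many
automorphisms as the graph itself.  In Section~\ref{sec:aut} we find vertices
whose deletion allows a factor of only about $d$ each.
Section~\ref{sec:main} compares the two estimates.

\section{Common $k$-Decks for Regular Graphs}\label{sec:lower}

Our two graphs differ in the parity of a permutation that is carried along $d$
parallel strands.  Hiding a parity that can be moved through a graph is
familiar from the construction of Cai, F\"urer, and Immerman~\cite{CFI}.  We
first build the graph to be placed at the two ends of the strands.

\begin{lemma}\label{cap}
For $d\ge3$, there is a connected graph $Q$ containing a triangle in which $d$
vertices (the {\rm ports}) have degree $d-1$, all other vertices have degree
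$d$, and the permutations of the ports induced by automorphisms are precisely
the even ones.
\end{lemma}
\begin{proof}
Take as vertices the nonempty sequences of distinct elements of
$[d]=\{1,\ldots,d\}$.  Join each sequence to those obtained by appending one
term (its {\it extensions}) and to those obtained by interchanging two
consecutive terms.  The sequences of length $1$ are the ports.  A sequence of
length $j\ge2$ has degree $1+(d-j)+(j-1)=d$.

An edge between sequences of length $d$ joins an even permutation $\pi$ to an
odd permutation $\pi'$.  Replace each such edge with a {\it connector},
consisting of new copies of $K_{d+1}-xy$ and $K_{d,d}-x'y'$ and the edges
$\pi x$, $yx'$, and $y'\pi'$.  This defines $Q$.  Applying an even permutation
of $[d]$ to all terms of all sequences extends to an automorphism.

Conversely, let an automorphism induce $\sigma$ on the ports.  It preserves
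distance from the set of ports, so it preserves the set of sequences of each
length.  Call two sequences of equal length {\it linked} if an edge or a
connector joins them.  The sequence $(i_1,\ldots,i_j)$ is the only extension
of $(i_1,\ldots,i_{j-1})$ linked to an extension of
$(i_1,\ldots,i_{j-2},i_j)$.  By induction on $j$, the automorphism applies
$\sigma$ to every term of every sequence.  Since $x$ lies in a triangle and
$y'$ does not, no connector is reversed.  Hence $\sigma$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Take vertices $(t,i)$ for $t\in[q]$ and $i\in[d]$.  Those with a given $t$
form a {\it layer}, and those with a given $i$ form a {\it strand}.  Join
$(t,i)$ to $(t+1,j)$ when $t$ is odd and $i\ne j$, and also when $t$ is even
and $i=j$.  For a permutation $\sigma$ of $[d]$, form $G_\sigma$ by adding two
copies of $Q$, joining $(1,i)$ to port $i$ of the first, and joining $(q,i)$
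to port $\sigma(i)$ of the second.  This graph is connected and $d$-regular,
with $dq+2|V(Q)|$ vertices.  Let $G=G_{\rm id}$ and $H=G_\tau$, where $\tau$
is a transposition.

Suppose that $G\cong H$.  All triangles lie in the copies of $Q$, and all
ports have the same distance to a nearest triangle.  For large $q$, the
vertices farthest from the triangles therefore form the two middle layers.
By considering distances from them, we see that an isomorphism maps copies of
$Q$ to copies of $Q$, and hence layers to layers, possibly in reverse order.
Since $(t,i)$ is the only neighbor or the only nonneighbor of $(t+1,i)$ in
layer $t$, the isomorphism permutes the strands, say by $\pi$.  The two maps
between copies of $Q$ then induce $\pi$ and $\tau\pi$ on the ports.  These
cannot both be even, so $G\not\cong H$.

Now let $U$ be a set of $k$ vertices, where $k<(d-1)q$.  Let $t$ be the first
layer in which $U$ omits at least two vertices, and let $\sigma$ transpose the
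first two strands omitted there.  Define $\psi$ to be the identity on the
first copy of $Q$ and the first $t$ layers.  Let it apply $\sigma$ to the later
layers, and let it act on the second copy of $Q$ by the automorphism given by
the even permutation $\tau\sigma$.  Since $\sigma$ fixes every strand that $U$
uses in layer $t$, the map $\psi$ is an isomorphism from $G[U]$ to
$H[\psi(U)]$.  The set $\psi(U)$ yields the same $t$ and $\sigma$ as $U$, so
$U\mapsto\psi(U)$ is a bijection on $k$-sets.  Thus $\cD_k(G)=\cD_k(H)$.
\end{proof}

\section{Counting Completions of a Card}\label{sec:count}

Throughout Sections~\ref{sec:count} and~\ref{sec:aut}, $G$ and $H$ are
nonisomorphic connected $d$-regular graphs with $n$ vertices and the same
$(n-\ell)$-deck, where $1\le\ell\le cn/d$ and $0<c\le1$.  We name them so that
$|\Aut(G)|\le|\Aut(H)|$, and we write
$$V=V(G),\qquad \alpha=|\Aut(G)|,\qquad L=\log d.$$
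Logarithms have base $2$.  We say that $d$ is {\it large} if it exceeds a
suitable absolute constant.  Asymptotic notation refers to $d\to\infty$ and is
uniform in $n$ and $c$; note that always $n>d$.

A {\it copy} is a labeled graph on $V$ that is isomorphic to $G$ or $H$.  Put
$\mu(Y)=|\Aut(G)|$ for a copy $Y$ of $G$ and $\mu(Y)=-|\Aut(H)|$ for a copy
$Y$ of $H$.  Let $Y(v,w)$ be $1$ or $0$ according as $vw$ is or is not an edge
of $Y$.  Part (b) of the next lemma says that if we delete twice as many
vertices, then we may keep one edge at each of them.

\begin{lemma}\label{vanish}
Let $Z\esub V$, and let $f$ be a real function on the labeled graphs with
vertex set $V-Z$.  With sums taken over all copies,

{\rm(a)} if $|Z|\ge\ell$, then $\sum_Y\mu(Y)f(Y-Z)=0$;

{\rm(b)} if $|Z|=2\ell$ and $b_z\in V-Z$ for $z\in Z$, then
$\sum_Y\mu(Y)f(Y-Z)\prod_{z\in Z}Y(z,b_z)=0$.
\end{lemma}
\begin{proof}
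(a) Each copy of $G$ arises from $|\Aut(G)|$ bijections $V\to V(G)$.  Hence
the copies of $G$ with $Y-Z=F$ have total weight $|Z|!$ times the number of
induced embeddings of $F$ in $G$.  The deck determines this number, so the
copies of $H$ contribute its negative.

(b) Permuting $Z$ changes neither $\mu(Y)$ nor $Y-Z$.  It thus suffices to
prove the claim with the product replaced by
$\sum_\pi\prod_zY(\pi(z),b_z)$, where $\pi$ runs over the injections $Z\to Z$.
By M\"obius inversion over the partitions $\mathcal P$ of $Z$, this is a linear
combination, with coefficients independent of $Y$, of the products
$$\prod_{P\in\mathcal P}\Big(\sum_{v\in Z}\prod_{z\in P}Y(v,b_z)\Big).$$
By regularity, the factor for a block $\{z\}$ equals $d-d_{Y-Z}(b_z)$, which
depends only on $Y-Z$.  There are at most $\ell$ other blocks.  After expanding
their factors, each term involves at most $\ell$ vertices of $Z$, and (a)
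applies to the remaining vertices of $Z$.
\end{proof}

As in the edge-reconstruction arguments of Lov\'asz~\cite{Lov} and
M\"uller~\cite{Mul}, we will show that so much cancellation requires many
copies.  We group the copies by the edges leaving the deleted set.

\begin{definition}
Let $S$ be a proper subset of $V$ with $|S|=m$, let $B=V-S$, and let $F$ be a
graph on $B$.  A {\it completion} of $F$ is a copy $Y$ with $Y[B]=F$.  The
{\it type} of $s\in S$ in $Y$ is the incidence vector of $N_Y(s)\cap B$ in
$\RR^B$.  The {\it profile} of $Y$ is the function giving each $s\in S$ its
type.  Let $\nu(x)$ be the sum of $\mu(Y)$ over the completions with profile
$x$, and call $x$ {\it live} if $\nu(x)\ne0$.

A {\it section} is a nonempty set consisting of all the live profiles with
prescribed values outside a set $U\esub S$.  The vertices of $U$ are
{\it free}.  Each profile in the section has a multiset of types on $U$; the
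distinct multisets arising in this way are {\it the multisets of the section}.
The {\it rank} of the section is the dimension of the span of all types
occurring in its multisets.
\end{definition}

By regularity, $\sum_{s\in S}x(s)$ is the same for all profiles $x$.  Also,
$\nu$ is invariant under permutations of $S$.  If $M$ is contained in a
multiset of a section, then to {\it fix} $M$ is to prescribe its members as the
types of $|M|$ free vertices.  This yields a new section, whose multisets arise
by removing $M$ from the old multisets containing it.  In particular, fixing
never increases the number of multisets.

\begin{lemma}\label{basis}
Consider a section with $u$ free vertices and rank $r$.

{\rm(a)} Among the types occurring in its multisets there are $r$, called
{\rm basic}, such that every multiset has fewer than $2\ell$ basic members,
counted with multiplicity.

{\rm(b)} $u<\ell+rd$.
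\end{lemma}
\begin{proof}
(a) Let $\omega$ be a linear function on $\RR^B$ that is injective on
$\{0,1\}^B$.  For $1\le i\le r$, let $t_i$ minimize $\omega$ among the
occurring types outside the span of $t_1,\ldots,t_{i-1}$.  Choose a linear
function $e_i$ that vanishes on this span and has $e_i(t_i)=1$.  Every
occurring type $t$ with $e_i(t)\ne0$ satisfies $\omega(t)\ge\omega(t_i)$.

Suppose that a profile $x$ in the section has $x(z)=t_{i(z)}$ for all $z$ in a
set $Z$ of $2\ell$ free vertices.  Lemma~\ref{vanish}(b) and linearity give
$$\sum_y\nu(y)\prod_{z\in Z}e_{i(z)}(y(z))=0,$$
where $y$ runs over the profiles agreeing with $x$ outside $Z$.  If the term
for $y$ is nonzero, then $y$ lies in the section, and
$\omega(y(z))\ge\omega(x(z))$ for all $z\in Z$.  Since $x$ and $y$ have the
same sum, this forces $y=x$.  Thus $\nu(x)=0$, a contradiction.

(b) If $x$ is zero on a set $Z$ of $\ell$ vertices, then no other profile
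agrees with $x$ outside $Z$, so $\nu(x)=0$ by Lemma~\ref{vanish}(a).  Hence
fewer than $\ell$ free vertices have type zero in a live profile.  Choose $r$
vertices of $B$ such that projection on their coordinates is injective on the
span of the occurring types.  Each free vertex of nonzero type is adjacent to
one of them, so there are at most $rd$ such free vertices.
\end{proof}

\begin{lemma}\label{many}
Suppose that $F$ has a live profile, that $0\le u_0<m$ and $\epsilon>0$, and
that every section with $u>u_0$ free vertices has rank at least $\epsilon u$.
The number of completions of $F$ is then at least
$$m!\,d^{-u_0}\Big(\frac{\epsilon m}{2e\ell}\Big)^{m-u_0}.$$
\end{lemma}
\begin{proof}
Given a section with $u>u_0$ free vertices and rank $r$, let $\cY$ be the set
of completions with profiles in the section.  It is invariant under
permutations of the free vertices.  By Lemma~\ref{basis}(a), a given free
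vertex has a basic type in at most a fraction $2\ell/u$ of $\cY$.  Fixing the
least frequent basic type therefore leaves a set $\cY'$ with
$$\frac{|\cY|}{u!}\ge\frac r{2\ell}\cdot\frac{|\cY'|}{(u-1)!}
\ge\frac{\epsilon u}{2\ell}\cdot\frac{|\cY'|}{(u-1)!}.$$
Begin with $u=m$, and repeat this until $u=u_0$.  A connected $d$-regular graph
has at most $d^{u_0}$ automorphisms moving only the $u_0$ free vertices, so at
least $u_0!/d^{u_0}$ completions remain.  Finally,
$m!/u_0!\ge(m/e)^{m-u_0}$.
\end{proof}

Lemma~\ref{basis}(b) allows $\epsilon$ of order $1/d$, which suffices for
bounded $d$.  For large $d$ we need $\epsilon$ to be an absolute constant.  The
following standard fact will be used twice.

\begin{observation}\label{halve}
Among $N$ distinct vectors, some vector is distinguished from all the others by
its values on at most $\log N$ coordinates.  To see this, repeatedly choose a
coordinate on which the remaining vectors disagree, and keep those having a
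least frequent value there.
\end{observation}

A graph with minimum degree $d$ has a dominating set of size at most
$n(1+\ln(d+1))/(d+1)$ \cite[Theorem 1.2.2]{AS}.  In a connected graph, if a
dominating set induces a disconnected subgraph, then adding at most two
vertices reduces its number of components.  Hence we may fix a set
$A_0\esub V$ such that $G[A_0]$ is connected, every vertex of $G$ has a
neighbor in $A_0$, and $|A_0|=O(nL/d)$.

\begin{lemma}\label{rank}
Suppose that $d$ is large, that $A_0\esub B$, and that $F$ agrees with $G$ on
all pairs in $B$ meeting $A_0$.  Every section with $u\ge nd^{-0.1}$ free
vertices has rank at least $u/10$.
\end{lemma}
\begin{proof}
Let $h_0=\log(2n)+|A_0|L$, so $h_0\le nd^{-3/4}$.  We first show that
\begin{equation}\label{few}
\text{a section with rank $r$ has at most $2^{h_0+rL}$ multisets.}
\end{equation}
Choose $R\esub B$ with $|R|=r$ such that projection on $R$ is injective on the
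span of the occurring types.  Given a completion $Y$ with profile in the
section, take an isomorphism from $Y$ to $G$ or $H$.  Since $F[A_0\cup R]$ is
connected, there are at most $2nd^{|A_0|+r}$ possible restrictions of this map
to $A_0\cup R$.  The restriction determines the multiset of the sets
$N_Y(v)\cap R$ for $v\in V$.  Removing the known contributions of the vertices
that are not free yields the multiset of types.  This proves \eqref{few}.

Suppose now that the given section has rank $r<u/10$.  We fix types in three
stages, keeping $u$ and $r$ for the original values.

\medskip
{\it Stage 1: Few multisets.}
While the rank is at least $2\ell d^{1/4}$, Lemma~\ref{basis}(a) provides a
basic type lying in at most a fraction $d^{-1/4}$ of the multisets; fix it.
By \eqref{few}, this happens at most $4r+4h_0/L\le u/2$ times.  Applying
\eqref{few} again, we are left with at most $2^g$ multisets, where
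$g=\CL{nd^{-0.7}}$.  Let $K=\CL{d^{1/4}}$, and note that $K(Kg+\ell)=o(u)$.

\medskip
{\it Stage 2: Few types.}
Call a section {\it $j$-balanced} if every type that has multiplicity at least
$j$ in some multiset does so in more than half of the multisets.  If a type
violates this, then fixing $j$ copies of it at least halves the number of
multisets.  We can thus reach a $j$-balanced section at a cost of at most $jg$
free vertices.

Make the section $K$-balanced.  Call a type {\it heavy} if it now has
multiplicity at least $K$ in some multiset, and {\it light} otherwise.  By
averaging, there are at most $2u/K$ heavy types.  We claim that no multiset
contains a set $T$ of $4(Kg+\ell)$ distinct light types.

Suppose that one does.  Call a multiset {\it poor} if it contains at most half
of the types in $T$.  Given any family of poor multisets, some type in $T$ is
missing from at least half of them.  Fixing one copy each of at most $g$ types
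in $T$ therefore eliminates all poor multisets.  Every multiset that remains
has at least $Kg+\ell$ light members.  By Observation~\ref{halve}, the light
part of some remaining multiset $M$ is distinguished from all other light parts
by the multiplicities of at most $g$ light types.  Fix the heavy members of
$M$.  At least $Kg+\ell$ vertices are still free, and those multiplicities now
single out one multiset of the section.

Since the multiplicities are less than $K$, interpolation gives a polynomial
$P$ in them, of degree at most $Kg$, that is $1$ on this multiset and $0$ on
the others.  By the symmetry of $\nu$, the sum of $\nu(x)P(x)$ over the section
is nonzero.  On the other hand, $P$ is a linear combination of functions that
each depend on the types of at most $Kg$ free vertices.  Hence the sum is $0$
by Lemma~\ref{vanish}(a).  This proves the claim.

Each multiset of the $K$-balanced section thus contains at most $3u/K$ distinct
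types.  Now make the section $1$-balanced.  By averaging, at most $6u/K$ types
occur altogether.

\medskip
{\it Stage 3: Large multiplicities.}
Let $j=\FL{K/100}$, and repeat the following two operations as long as
possible.  If a type occurs but has maximum multiplicity less than $j$, then
fix that maximum number of copies, after which the type no longer occurs.  If a
type violates the condition of being $j$-balanced, then fix $j$ copies of it.
The first operation costs at most $0.06u$ free vertices in total, and the
second costs at most $jg$.

At least $0.4u$ vertices remain free, so the final rank $r'$ is at least
$u/(3d)$, by Lemma~\ref{basis}(b).  Each basic type has multiplicity at least
$j$ in more than half of the multisets.  Hence the number of basic members in
some multiset is at least $jr'/2\ge ju/(6d)>2n/d\ge2\ell$, contradicting
Lemma~\ref{basis}(a).
\end{proof}

It remains to produce a live profile.  For $W\esub V$, let $J(W)$ be the number
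of copies that agree with $G$ on every pair of vertices not contained in $W$.
Note that $J(W)\le J(W')$ when $W\esub W'$.

\begin{theorem}\label{criterion}
Suppose that $d$ is large and that $W\esub V-A_0$ satisfies $|W|\ge2n/L^{10}$
and $\log J(W)\le|W|/4$.  There are a set $S\esub W$ of size
$m\ge|W|-2\log J(W)$ and an induced subgraph $F$ of a copy, with vertex set
$V-S$, such that $F$ agrees with $G$ on its pairs not contained in $W$ and
$$|\Aut(F)|\ge\alpha\Big(\frac{m^2d}{400\sqrt c\,n^2}\Big)^m.$$
\end{theorem}
\begin{proof}
By Observation~\ref{halve}, some copy $Y$ counted by $J(W)$ is distinguished
from the others by at most $\log J(W)$ pairs in $W$.  Let $S$ consist of the
vertices of $W$ in none of these pairs, and let $F=Y-S$.  No other completion
of $F$ has the profile of $Y$, so this profile is live.

By Lemma~\ref{rank}, we may apply Lemma~\ref{many} with $\epsilon=1/10$ and
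$u_0=\CL{nd^{-0.1}}$.  Since $m\ge n/L^{10}$, we have $u_0=o(m/L)$.  The number
of completions, divided by $m!$, is therefore at least
$$d^{-u_0}\Big(\frac{md}{20ecn}\Big)^{m-u_0}
\ge d^{-2u_0}c^{-m/2}\Big(\frac{md}{20en}\Big)^m
\ge\Big(\frac{md}{60\sqrt c\,n}\Big)^m.$$
There are at most $2\binom nm|\Aut(F)|$ induced embeddings of $F$ in $G$ or
$H$.  Each extends to $m!$ bijections, and each completion arises from at least
$\alpha$ bijections.  The claim follows from $\binom nm\le(en/m)^m$.
\end{proof}

\section{Automorphisms of Cards}\label{sec:aut}

In this section $d$ is large.  A {\it $p$-random} subset contains each element
independently with probability $p$.  We use two known results.  The first is
Shearer's entropy inequality, applied to a uniform distribution.

\begin{lemma}[Shearer; see~\cite{CGFS}]\label{shearer}
Let $y$ be chosen uniformly from a finite set $\Omega$ of vectors.
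Independently, let $I$ be a random set of coordinates that contains each
coordinate with probability at most $p$.  If $N$ members of $\Omega$ agree with
$y$ outside $I$, then $\EE\log N\le p\log|\Omega|$.
\end{lemma}

\begin{theorem}[Bankevich and Karpov~\cite{BK}]\label{leaves}
If a connected graph with at least two vertices has $s$ vertices of degree
other than $2$, then it has a spanning tree with at least $(s-2)/4+2$ leaves.
\end{theorem}

We begin by describing $G$ through a coloring and a sparse graph of exceptions.
Descriptions of this kind, based on vertices with nearly equal neighborhoods,
have been used in model checking; see~\cite{GHOLR}.

\begin{lemma}\label{sparse}
There are a set $A\supseteq A_0$ of size $O(n/L^{12})$ and a graph $X$ on $V-A$
with maximum degree at most $L^{25}$ such that for distinct $v,w\in V-A$, the
parity of $G(v,w)+X(v,w)$ depends only on $N_G(v)\cap A$ and $N_G(w)\cap A$.
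\end{lemma}
\begin{proof}
Form $A_1$ by adding an $L^{-12}$-random subset of $V$ to $A_0$, and partition
$V$ into classes by neighborhood in $A_1$.  Let $\delta(v)$ be the maximum of
$|N_G(v)\mathbin\triangle N_G(v')|$ over $v'$ in the class of $v$.  At most $d$
vertices have the same neighborhood as $v$ in $A_0$, so
$$\EE\,\delta(v)\le2L^{13}+2d^2(1-L^{-12})^{2L^{13}}=O(L^{13}).$$
Fix $A_1$ with $|A_1|=O(n/L^{12})$ and $\sum_v\delta(v)=O(nL^{13})$.

For classes $C$ and $C'$ (possibly equal), let $y$ be the mean of $G(v,w)$ over
$C\times C'$.  Call $(v,w)\in C\times C'$ {\it exceptional} if $G(v,w)=1$ and
$y\le1/2$, or if $G(v,w)=0$ and $y>1/2$.  The proportion of exceptional pairs
is at most $2y(1-y)$.  Hence the total number of exceptional ordered pairs is
at most $\sum_{v,w}\Pr[G(v,w)\ne G(v',w')]$, where $v'$ and $w'$ are
independent and uniform in the classes of $v$ and $w$.  Changing one argument
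at a time bounds this by $2\sum_v\delta(v)$.

Obtain $A$ by adding to $A_1$ the $O(n/L^{12})$ vertices with more than
$L^{25}$ exceptional partners.  Let the edges of $X$ be the exceptional pairs
of distinct vertices in $V-A$.
\end{proof}

Fix $A$ and $X$.  Give $v\in V-A$ the {\it color} $N_G(v)\cap A$, and let $K_v$
be the number of vertices of $V-A$ with that color, so $K_v\le d$.
Isomorphisms involving $X$ and its subgraphs are required to preserve colors.
Automorphisms of $X$ extend to $G$ by fixing $A$, so $|\Aut(X)|\le\alpha$.  Let
$$h=\log(2n)+|A|L=O(n/L^{11}).$$
Since $G[A]$ is connected, it has at most $2^{h-1}$ embeddings in any graph
with at most $n$ vertices and maximum degree at most $d$.  We can now state
Theorem~\ref{criterion} in terms of $X$.

\begin{corollary}\label{autX}
Let $W\esub V-A$ satisfy $|W|\ge2n/L^{10}$ and $\log J(W)\le|W|/4$.  There is a
set $S\esub W$ of size $m\ge|W|-2\log J(W)$ such that, with
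$\beta=m^3d/(2500\sqrt c\,n^3)$,

{\rm(a)} $d^{|W|-m}|\Aut(X-W)|\ge\alpha\beta^m$, and

{\rm(b)} if $W$ is independent in $X$, then $|\Aut(X-S)|\ge\alpha\beta^m$.
\end{corollary}
\begin{proof}
Take $S$ and $F$ from Theorem~\ref{criterion}.  Consider the automorphisms of
$F$ that fix $A$ pointwise and $W-S$ setwise.  Since $h\le m$ and $|W-S|\le m$,
they form a subgroup of index at most $2^h\binom n{|W-S|}\le(2en/m)^m$.  Hence
there are at least $\alpha\beta^m$ of them.  They preserve colors and the edges
of $X-S$ not contained in $W$, which proves (b).  Each restricts to an
automorphism of $X-W$, and such a restriction has at most $d^{|W|-m}$
color-preserving extensions to $W-S$.  This proves (a).
\end{proof}

Let $\Gamma$ be the group of permutations of $V$ that fix $A$ pointwise and
preserve colors, and let $\Omega_0=\{\gamma G:\gamma\in\Gamma\}$.  Note that
$|\Omega_0|\le|\Gamma|\le\prod_vK_v\le d^n$.  Let $J_0(W)$ be the number of
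copies counted by $J(W)$ that lie in $\Omega_0$.

\begin{lemma}\label{J}
If $W$ is a $p$-random subset of $V-A$, then $\EE[J(W)/J_0(W)]\le2^h$ and
$\EE\log J(W)\le h+p^2nL$.  Also, $J_0(W)=1$ whenever $W$ is independent in
$X$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of copies that agree with $G$ on all pairs meeting $A$.
An isomorphism from such a copy to $G$ or $H$ has at most $2^h$ possible
restrictions to $A$, and the restriction determines the image of each color
class.  Thus $|\Omega|\le2^h|\Gamma|/\alpha\le2^h|\Omega_0|$.

For fixed $W$, partition $\Omega$ according to the values on the pairs not
contained in $W$, and let $[Y]$ be the part containing $Y$.  The mean of
$|[Y]|/|[Y]\cap\Omega_0|$ over $Y\in\Omega_0$ is at most
$|\Omega|/|\Omega_0|$.  The distribution of $W$ is invariant under $\Gamma$, so
the expectation of this ratio over $W$ is the same for all $Y\in\Omega_0$.
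Taking $Y=G$ gives the first bound.  By the same symmetry,
Lemma~\ref{shearer} gives $\EE\log J_0(W)\le p^2nL$, and the second bound
follows from Jensen's inequality.

Finally, if $W$ is independent in $X$ and $\gamma G$ is counted by $J_0(W)$,
then $\gamma X$ contains every edge of $X$.  Hence $\gamma X=X$ and
$\gamma G=G$.
\end{proof}

A first application of Corollary~\ref{autX}, in which we can afford to lose
powers of $L$, shows that $X$ is much sparser than Lemma~\ref{sparse}
guarantees.

\begin{lemma}\label{hundred}
At most $n/L^3$ vertices have degree greater than $100$ in $X$.
\end{lemma}
\begin{proof}
Suppose otherwise, and let $X_1$ be the union of the components of $X$
containing such vertices.  Let $T$ consist of a spanning tree with the most
leaves in each component of $X_1$.  Let $\Lambda$ be the set of leaves of $T$,
with $\lambda=|\Lambda|$.  The number $t$ of trees is at most $\lambda/100$.
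By Theorem~\ref{leaves}, $X_1$ has at most $4\lambda$ vertices of degree other
than $2$, so $\lambda\ge n/(4L^3)$.

Let $\Omega_T$ be the set of colored graphs $X'$ on $V-A$ such that
$X'\cong X$, $T\esub X'$, and $X'-\Lambda=X-\Lambda$.  The colors on $\Lambda$
may vary.  Since $X'$ has as many components as $X$, their components have the
same vertex sets.  Thus $X'$ is specified by an isomorphism from $X'[V(T)]$ to
$X_1$.  Root each tree at a nonleaf, and build this map outward from the roots.
A root has a known color and hence at most $d$ possible images.  Any other
vertex has at most $L^{25}$, and it has only one unless its parent is a root or
has an image of degree at least $3$.  There are at most $4\lambda+t$ such
parents, and together they have at most $(4\lambda+t)+(\lambda-t)$ children.
Therefore
$$\log|\Omega_T|\le\lambda L/100+125\lambda\log L\le\lambda L/50.$$

Let $W_0$ be a $p$-random subset of $V-A$, where $p=L^{-6}$.  Put
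$W=W_0\cap\Lambda$ and $w=|W|$, and let $N$ count the $X'\in\Omega_T$ with
$X'-W=X-W$.  Apply Lemma~\ref{shearer}, with coordinates for the pairs of
vertices and for the colors of vertices.  It shows that
$\EE\log N\le2p\log|\Omega_T|$ holds with some member of $\Omega_T$ in place of
$X$.  By moving $T$ along an isomorphism from that member to $X$, we may assume
that it holds for $X$ itself.  Lemma~\ref{J} gives
$\EE\log J(W)=O(n/L^{11})$.  By the inequalities of Markov and Chernoff, we can
choose $W$ so that
$$w\ge p\lambda/2\ge n/(8L^9),\qquad
\log N\le4p\lambda L/50\le0.16wL,\qquad \log J(W)=O(w/L^2).$$

The automorphisms of $X-W$ that preserve the multiset of parents of the
vertices in $W$ form a subgroup of index at most $\binom nw$.  Extend each such
$\gamma$ to $W$ so that the children of $v$ in $W$ go to the children of
$\gamma(v)$ in $W$.  The colored graph $\gamma X$ is then counted by $N$, and
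it arises at most $\alpha$ times.  Hence $|\Aut(X-W)|\le\alpha\binom nwN$.  Now
Corollary~\ref{autX}(a), with $m\ge w/2$ and $w-m=O(w/L^2)$, yields
$d^{0.16w}L^{O(w)}\ge d^{w/2}$.  This fails for large $d$.
\end{proof}

Our last lemma bounds the symmetry that deleting vertices can create.  On
average, each vertex is responsible for a factor of at most $d$.

\begin{lemma}\label{weights}
There are real numbers $\kappa_v\ge-L$ for $v\in V-A$, with average at most
$L$, such that every $S\esub V-A$ of size $m\ge1$ satisfies
$$|\Aut(X-S)|\le\alpha\Big(\frac{15n^2}{m^2}\Big)^m\prod_{v\in S}2^{\kappa_v}.$$
\end{lemma}
\begin{proof}
Order the pairs of vertices in $V-A$.  For $Y\in\Omega_0$ and a pair $a$, let
$P_Y(a)$ be the probability that a uniform member of $\Omega_0$ agrees with $Y$
on $a$, given that it agrees on all earlier pairs.  Thus
$\prod_aP_Y(a)=1/|\Omega_0|$.  Let $P_Y(S)$ be the product of $P_Y(a)$ over the
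pairs meeting $S$, and let $N_Y(S)$ count the $Y'\in\Omega_0$ with $Y'-S=Y-S$.

The sum of $P_{Y'}(S)$ over these $Y'$ is at most $1$.  Indeed, $P_{Y'}(S)$ is
the probability of obtaining $Y'$ when we go through the pairs in order,
copying $Y$ on those that miss $S$ and sampling the others by the conditional
probabilities (stopping if no member of $\Omega_0$ is consistent).  It follows
that the mean of $N_Y(S)P_Y(S)$ over $Y\in\Omega_0$ is at most $1$.  Give each
nonempty $S$ the weight $2^{-|S|}/\binom n{|S|}$.  These weights sum to at most
$1$, so some $Y$ satisfies
$$N_Y(S)P_Y(S)\le2^m\binom nm\le(2en/m)^m$$
for all nonempty $S$ simultaneously.  By symmetry, we may assume $Y=G$.

Define $\kappa_v=-\log K_v-\sum_{a\ni v}\log P_G(a)$.  Then $\kappa_v\ge-L$,
and
$$\sum_v\kappa_v=2\log|\Omega_0|-\sum_v\log K_v\le\sum_v\log K_v\le L|V-A|.$$
Also $1/P_G(S)\le\prod_{v\in S}K_v2^{\kappa_v}$.

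Let $m_1,m_2,\ldots$ be the numbers of vertices of $S$ in the color classes.
An automorphism of $X-S$ and a color-preserving permutation of $S$ together
give an element $\gamma\in\Gamma$ with $\gamma G-S=G-S$.  Hence
$|\Aut(X-S)|\prod_im_i!\le\alpha N_G(S)$.  The multinomial theorem gives
$\prod_{v\in S}K_v/\prod_im_i!\le n^m/m!\le(en/m)^m$.  Combining these
inequalities and using $2e^2<15$ completes the proof.
\end{proof}

\section{$\rho(G)$ for Regular Graphs}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be $d$-regular, and suppose that $H\not\cong G$ has the same $k$-deck,
where $k=n-\ell$ and $1\le\ell\le cn/d$.  We obtain a contradiction when $c$ is
a sufficiently small absolute constant.

The $3$-deck determines $\sum_vd_H(v)$ and $\sum_v\binom{d_H(v)}2$, and hence
the mean and variance of the degrees.  Thus $H$ is $d$-regular.  The components
of a $d$-regular graph are its connected $d$-regular induced subgraphs, so $G$
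and $H$ have the same components with at most $k$ vertices.  Since $k>n/2$,
each has exactly one further component.  These two components are
nonisomorphic, and by Lemma~\ref{cancel} they have the same $k$-deck.  At the
cost of doubling $c$, we may therefore assume that $G$ and $H$ are connected.
We are now in the setting of Section~\ref{sec:count}.  Let $d_0$ be an absolute
constant such that all estimates made for large $d$, including those below,
hold when $d\ge d_0$.  It does not depend on $c$.

\medskip
{\it Bounded degree.}
Suppose that $d<d_0$.  By Theorem~\ref{leaves}, $G$ has a spanning tree with at
least $n/4$ leaves.  Among them is a set $S$ that is independent in $G$ and has
size $m\ge n/(4d+4)$.  Let $F=G-S$.  The vertices of $S$ have all their $d$
neighbors in $F$, so $G$ is the only completion with its profile, and this
profile is live.

For small $c$ we have $\ell\le m/4$.  By Lemma~\ref{basis}(b), we may then use
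Lemma~\ref{many} with $u_0=\FL{m/2}$ and $\epsilon=1/(2d)$.  Since $F$ is
connected, it has at most $2nd^n$ embeddings in $G$ or $H$ and hence at most
$2nd^nm!$ completions.  For small $c$, we obtain
$$2nd^n\ge d^{-m}\Big(\frac1{16ec(d+1)}\Big)^{m/2}.$$
Since $d<d_0$ and $n/(4d_0)\le m\le n$, this fails once $c$ is small enough.

\medskip
{\it Large degree.}
Suppose that $d\ge d_0$, and take the numbers $\kappa_v$ from
Lemma~\ref{weights}.  For $i\ge1$, let $R_i=\{v\in V-A:\kappa_v\le L+3-i\}$.
Since $L+3-\kappa_v\le1+|\{i:v\in R_i\}|$, averaging over $v$ yields
$\sum_i|R_i|\ge2|V-A|$.  Hence some $i$ satisfies $|R_i|\ge\theta|V-A|$, where
$\theta=1/(2i^2)$.  Also $i\le2L+3$, because $\kappa_v\ge-L$.

Let $W_0$ be a $p$-random subset of $V-A$, where $p=10^{-5}\theta$.  Put
$z=p\theta n$, so $z$ is at least a constant multiple of $n/L^4$.  The set
$W_0$ is independent in $X$ if it avoids the vertices of degree greater than
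$100$ and contains none of the at most $50n$ edges among the other vertices.
By Lemma~\ref{hundred} and the positive correlation of decreasing events
(Harris's inequality; see~\cite[Chapter 6]{AS}), this has probability at least
$$(1-p)^{n/L^3}(1-p^2)^{50n}\ge e^{-z/500}.$$
The expectation of $|W_0\cap R_i|$ is at least $z/2$, so
$\Pr[|W_0\cap R_i|<z/4]\le e^{-z/16}$ by Chernoff's inequality.  By
Lemma~\ref{J} and Markov's inequality,
$$\Pr[J(W_0)/J_0(W_0)>2^{z/16}]\le2^{h-z/16}\le2^{-z/20}.$$
The last two probabilities sum to less than $e^{-z/500}$.  Thus some $W_0$ is
independent in $X$ and avoids both bad events; for this set, $J_0(W_0)=1$.
Letting $W=W_0\cap R_i$, we have $|W|\ge z/4\ge2n/L^{10}$ and
$\log J(W)\le z/16\le|W|/4$.

Apply Corollary~\ref{autX}(b) to obtain $S\esub W$ of size $m\ge z/8$.  Every
$v\in S$ has $2^{\kappa_v}\le2^{3-i}d$, so Lemma~\ref{weights} gives
$$\frac{m^3d}{2500\sqrt c\,n^3}
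\le\Big(\frac{|\Aut(X-S)|}\alpha\Big)^{1/m}
\le\frac{15n^2}{m^2}\,2^{3-i}d.$$
The factor $d$ cancels.  Since $n/m=O(i^4)$, we conclude that
$1/\sqrt c=O(i^{20}2^{-i})$.  The right side is bounded by an absolute
constant, so again we have a contradiction when $c$ is small enough.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. H. Spencer, {\it The Probabilistic Method}, 4th
ed., Wiley, 2016.

\bibitem{BK} A. V. Bankevich and D. V. Karpov, Bounds of the number of leaves
of spanning trees, {\it J. Math. Sci.} 184 (2012); arXiv:1111.3266.

\bibitem{CFI} J.-Y. Cai, M. F\"urer, and N. Immerman, An optimal lower bound on
the number of variables for graph identification, {\it Combinatorica} 12
(1992), 389--410.

\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl, and J. B. Shearer, Some
intersection theorems for ordered sets and graphs, {\it J. Combin. Theory
Ser. A} 43 (1986), 23--37.

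\bibitem{GHOLR} J. Gajarsk\'y, P. Hlin\v{e}n\'y, J. Obdr\v{z}\'alek,
D. Lokshtanov, and M. S. Ramanujan, A new perspective on FO model checking of
dense graph classes, {\it ACM Trans. Comput. Log.} 21 (2020).

\bibitem{GJST} C. Groenland, T. Johnston, A. Scott, and J. Tan, Reconstruction
from smaller cards, arXiv:2103.13359.

\bibitem{Kelly} P. J. Kelly, A congruence theorem for trees, {\it Pacific J.
Math.} 7 (1957), 961--968.

\bibitem{KNWZ} A. V. Kostochka, M. Nahvi, D. B. West, and D. Zirlin,
$3$-regular graphs are $2$-reconstructible, {\it European J. Combin.} 91
(2021), 103216.

\bibitem{KW} A. V. Kostochka and D. B. West, On reconstruction of graphs from
the multiset of subgraphs obtained by deleting $\ell$ vertices, {\it IEEE
Trans. Inform. Theory} 67 (2021); arXiv:2004.05527.

\bibitem{Lov} L. Lov\'asz, A note on the line reconstruction problem, {\it J.
Combin. Theory Ser. B} 13 (1972), 309--310.

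\bibitem{Mul} V. M\"uller, The edge reconstruction hypothesis is true for
graphs with more than $n\log_2n$ edges, {\it J. Combin. Theory Ser. B} 22
(1977), 281--283.

\bibitem{Nydl} V. N\'ydl, Finite undirected graphs which are not
reconstructible from their large subgraphs, {\it Discrete Math.} 108 (1992),
373--377.

\bibitem{SW} H. Spinoza and D. B. West, Reconstruction from $k$-decks for
graphs with maximum degree $2$, arXiv:1609.00284.  See also: Reconstruction
from the deck of $k$-vertex induced subgraphs, {\it J. Graph Theory} 90 (2019),
497--522.

\bibitem{Ulam} S. M. Ulam, {\it A Collection of Mathematical Problems},
Interscience, 1960.

\bibitem{WZ} D. B. West and X. Zhu, $2$-reconstructibility of weakly
distance-regular graphs, arXiv:2210.11742.

\end{thebibliography}

\end{document}
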